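\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{setup}[theorem]{}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BK}{\overline{\rm BK}}
\newcommand{\Mov}{\overline{\rm Mov}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\Bm}{\mathbf{B}_{-}}

\begin{document}

\title[Zariski F-decomposition of $(1,1)$-classes]{Zariski F-decomposition of
$(1,1)$-classes on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which pseudo-effective $(1,1)$-classes on a compact
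hyperk\"ahler manifold have a Zariski decomposition, in Fujita's sense, on a
hyperk\"ahler model. All transcendental classes do, and so do all classes on
non-projective manifolds. Among $\R$-divisors on projective manifolds there are
exceptions, contrary to a statement of Matsushita and Zhang, and we classify the
manifolds on which they occur. In every deformation class with $b_2\ge5$ which
admits a flop, we find a pseudo-effective $\R$-divisor with no Zariski
decomposition on any modification.
\end{abstract}

\subjclass[2020]{14J42, 32J27, 14E30, 14E07}
\keywords{hyperk\"ahler manifold, Zariski decomposition, non-nef locus, limit set}

\maketitle

\section{Introduction}

On a compact K\"ahler surface, every pseudo-effective class has a Zariski
decomposition. In higher dimension this can fail even after blowing up
\cite{ZDA,Les}. Two notions will be used here. A {\it weak Zariski decomposition}
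of a real $(1,1)$-class $\beta$ on a compact K\"ahler manifold $Y$ is an expression
$$\beta=M+[F]$$
with $M$ a nef class and $F$ an effective $\R$-divisor. Following Fujita
\cite{Fuj}, it is a {\it Zariski F-decomposition} if $F'\ge\tau^*F$ for every
modification $\tau:Y'\to Y$ and every weak Zariski decomposition
$\tau^*\beta=M'+[F']$.

Let $X$ be a compact hyperk\"ahler manifold. A {\it model} of $X$ is a compact
hyperk\"ahler manifold with a bimeromorphic map to $X$. We call a pseudo-effective
class $\alpha\in H^{1,1}(X,\R)$ {\it F-decomposable} if there are a model
$\pi_1:X_1\dasharrow X$ and a modification $\pi_2:X_2\to X$ such that
$\pi_1^*\alpha$ and $\pi_2^*\alpha$ both have Zariski F-decompositions.
Let $\alpha=P+[N]$ be Boucksom's divisorial decomposition \cite{Bou}. Its
{\it positive part} $P$ need not be nef.

The main theorem of Matsushita and Zhang \cite[Th.~1.1]{MZ} states that every
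pseudo-effective $\R$-divisor on a projective $X$ is F-decomposable. Their proof
rests on \cite[Th.~1.2]{MZ}, which assumes that $P$ is effective, and it
establishes the statement under that assumption. They also propose extending the
result to arbitrary $(1,1)$-classes \cite[\S3]{MZ}.

In the first part of this paper we find the exact range in which the conclusion
holds. Let $q$ be the Beauville--Bogomolov form and $\N^1(X)=\NS(X)\otimes\R$.
We say that $P$ is {\it critical} if $X$ is projective, $P\in\N^1(X)$, $q(P)=0$,
and $P$ is not a real multiple of a rational class. Our first theorem is contained
in the more detailed Theorem \ref{ThA}.

\begin{theorem}\label{Th1}
Let $X$ be a compact hyperk\"ahler manifold and $\alpha\in H^{1,1}(X,\R)$ a
pseudo-effective class with positive part $P$.
\begin{itemize}
\item[(1)] If $P$ is not critical, then $\alpha$ is F-decomposable. This covers
every $\alpha$ when $X$ is not projective, every $\alpha\notin\N^1(X)$, and every
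big or rational $\alpha$.
\item[(2)] If $P$ is critical, then $\alpha$ is F-decomposable if and only if some
model of $X$ has automorphisms $g_1,g_2,\dots$ with $g_k^*P\to0$.
\end{itemize}
\end{theorem}

The next theorem says for which $X$ the statement of \cite[Th.~1.1]{MZ} is true.
For projective $X$, a map $g\in\Bir(X)$ is {\it hyperbolic} if $g^*$ has an
eigenvalue $>1$ on $\N^1(X)$. It is {\it parabolic} if $g^*$ has infinite order
there and $g$ is not hyperbolic. The {\it limit set} $\Lambda$ is the set of
accumulation points of the rays $\R_{>0}\,g^*H$, $g\in\Bir(X)$, for an ample
class $H$.

\begin{theorem}\label{Th2}
For a projective hyperk\"ahler manifold $X$, the following are equivalent.
\begin{itemize}
\item[(1)] Every pseudo-effective $(1,1)$-class is F-decomposable.
\item[(2)] Every pseudo-effective $\R$-divisor is F-decomposable.
\item[(3)] Every hyperbolic $g\in\Bir(X)$ has an iterate which is an automorphism
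of some model.
\item[(4)] Either $\Bir(X)$ has no hyperbolic element, or $\Aut(X')$ has finite
index in $\Bir(X)$ for some model $X'$.
\end{itemize}
If they fail, the rays which are not F-decomposable form a dense $G_\delta$ subset
of $\Lambda$.
\end{theorem}

For example, Hassett and Tschinkel \cite{HT} describe a fourfold of Picard number
two whose positive cone is divided into nef cones by a chain of flops that is
infinite in both directions. The two boundary rays are nef on no model, so they
are not F-decomposable (Theorem \ref{ThA}). Thus \cite[Th.~1.1]{MZ} does not hold
as stated.

In the second part we show that allowing arbitrary modifications, and only asking
for a weak decomposition, does not restore the statement.

\begin{theorem}\label{Th3}
Let $X$ be a projective hyperk\"ahler manifold for which the conditions of Theorem
\ref{Th2} fail. Assume that $\Bir(X)$ has a parabolic element, or that some model
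has infinite automorphism group. Then, for all rays $\R_{>0}D$ in a dense
$G_\delta$ subset of $\Lambda$, the non-nef locus of $D$ is Zariski dense in $X$.
Such a $D$ has no weak Zariski decomposition on any modification of $X$.
\end{theorem}

\begin{theorem}\label{Th4}
For a deformation class of compact hyperk\"ahler manifolds with $b_2\ge5$, exactly
one of the following holds.
\begin{itemize}
\item[(1)] All bimeromorphic maps between its members are isomorphisms. Then every
pseudo-effective class on a member $X$ has a Zariski F-decomposition on $X$ itself.
\item[(2)] Some projective member of Picard number three carries a
pseudo-effective $\R$-divisor with Zariski dense non-nef locus, and hence with no
weak Zariski decomposition on any modification.
\end{itemize}
\end{theorem}

By \cite{Deb}, case (2) occurs for the type $K3^{[n]}$ for each $n\ge2$.

Let us compare with earlier work. For $b_2\ge5$, the big case and the rational
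case of Theorem \ref{Th1} (1) follow from results of Amerik--Verbitsky
\cite{AV1,AV2} and Markman--Yoshioka \cite{MY}. Minimal models for big classes are
also provided by the K\"ahler minimal model program of Hacon--Xie \cite{HX}.
Results for effective or rational divisors on singular projective symplectic
varieties are in \cite{LP,LMP}, and Denisi--R\'ios Ortiz \cite{DR} describe the
non-nef loci of big divisors. Our contribution concerns the isotropic classes
which are not rational, whether algebraic or transcendental.

We use hyperbolic geometry in the manner of \cite{AV3,FT}. The idea of excluding a
weak Zariski decomposition by a dense non-nef locus is due to Lesieutre
\cite{Les}, who applied it to a rational threefold. The hyperk\"ahler SYZ theorem,
proved in the recent preprints \cite{EM,OAI}, is used twice: for $b_2=4$ in Lemma
\ref{Sigma}, and in Case B of the proof of Theorem \ref{Th3}. Theorem \ref{Th4},
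and Theorems \ref{Th1} and \ref{Th2} for $b_2\ne4$, do not depend on it.

\begin{remark}
One question remains open. We do not know whether a critical class that is not
F-decomposable can ever have a weak Zariski decomposition on a modification which
is not hyperk\"ahler. Theorem \ref{Th3} excludes this only under its hypothesis
and for a residual set of classes. Such a decomposition would automatically be an
F-decomposition (Corollary \ref{weak}).
\end{remark}

\section{Preliminary results}

\begin{setup}\label{conv}
{\bf Conventions and terminology.}
Throughout, $X$ is a compact hyperk\"ahler (irreducible holomorphic symplectic)
manifold of dimension $2n$, with symplectic form $\sigma$; see \cite{GHJ} for the
basic theory. The form $q$ has signature $(1,b_2-3)$ on $H^{1,1}:=H^{1,1}(X,\R)$,
and $C\subset H^{1,1}$ is the open positive cone. Two nonzero classes in $\bar C$
pair positively unless they are isotropic and proportional.

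A {\it modification} is a bimeromorphic morphism from a compact K\"ahler manifold.
A model $X'\dasharrow X$ is an isomorphism in codimension one and induces a Hodge
isometry, by which we identify $H^2(X',\Z)$ with $H^2(X,\Z)$. It is an isomorphism
if the two K\"ahler cones meet. Let $\BK$ be the closure of the union of the
K\"ahler cones of all models, and $\Mov=\BK\cap\N^1(X)$.

Suppose that $X$ is projective. Then so are its models. Let $\Gamma$ be the image
of $\Bir(X)$ in the orthogonal group of $\NS(X)$; the kernel is finite. Let
$\Gamma_{X'}\subseteq\Gamma$ be the stabilizer of the ample cone of a model $X'$.
Its preimage in $\Bir(X)$ is $\Aut(X')$.

The group $\Gamma$ acts discretely on the hyperbolic space of rays in
$C\cap\N^1(X)$, and $\Lambda$ is a compact set of isotropic rays in $\Mov$. We
write $\xi\in\Lambda$ if the ray of $\xi$ lies in $\Lambda$. The following facts on
discrete groups are standard (see \cite[Ch.~6, 7]{DSU}).
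\begin{itemize}
\item[(a)] A hyperbolic $g\in\Gamma$ fixes exactly two isotropic rays, spanned by
$P_\pm\in\Lambda$ with $gP_\pm=\lambda^{\pm1}P_\pm$, $\lambda>1$. A parabolic $g$
fixes exactly one, spanned by an integral class $P_+=gP_+\in\Lambda$. In both
cases, if $y\in\bar C\cap\N^1(X)$ is nonzero and not on a fixed isotropic ray, then
$\|g^ky\|\to\infty$ and the ray of $g^ky$ tends to that of $P_+$ as $k\to\infty$.
\item[(b)] The pairs $(P_+,P_-)$ attached to hyperbolic elements are dense among
the pairs of distinct rays of $\Lambda$.
\item[(c)] If $\Lambda$ has more than two points, every $\Gamma$-orbit in
$\Lambda$ is dense.
\end{itemize}
\end{setup}

The next lemma lists the known results that we use most.

\begin{lemma}\label{key}
\begin{itemize}
\item[(1)] $\BK$ consists of the $\gamma\in\bar C$ with $q(\gamma,E)\ge0$ for all
prime divisors $E$. The manifold $X$ is projective if and only if $q$ takes a
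positive value on $\NS(X)$.
\item[(2)] The positive part $P$ of a pseudo-effective class $\alpha$ lies in
$\BK$, and $P=\alpha$ if $\alpha\in\BK$. If $\alpha$ is rational, so is $P$. If
$\alpha$ is big, then $q(P)>0$.
\item[(3)] There is a set of primitive classes $z\in\NS(X)$ of negative square, the
{\rm MBM classes}, such that the connected components of
$C\setminus\bigcup z^\perp$ are the images of the K\"ahler cones of models under
Hodge monodromy operators. An MBM class stays MBM under any parallel transport
after which it is of type $(1,1)$. A prime divisor of negative square is
proportional to an MBM class. If $b_2\ge5$, the squares of the MBM classes are
bounded in terms of the deformation class.
\item[(4)] If $X$ is projective, there is a rational polyhedral cone $\Pi$ such
that $\Gamma\cdot\Pi$ is the convex hull of the rational classes in $\Mov$.
\item[(5)] If $y\in H^2(X,\C)$ and $q(y)=0$, then $y^{n+1}=0$.
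\item[(6)] Let $\phi$ be a birational morphism from a projective $X$ to a normal
projective variety, and $Z$ a component of its exceptional locus, of codimension
$p$. Then $\dim\phi(Z)=2n-2p$, and $\sigma|_Z$ is generically the pullback of a
symplectic form on an open subset of $\phi(Z)$.
\item[(7)] A nontrivial nef line bundle $L$ with $q(L)=0$ is semi-ample and defines
a Lagrangian fibration.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) is due to Huybrechts \cite[Prop.~28.7, 26.13]{GHJ}, and (2) to Boucksom
\cite[\S\S3, 4]{Bou}. For (3) see \cite[Th.~1.17, 1.19]{AV1} and \cite{AV2}.
Part (4) is \cite[Th.~6.25]{Mar}, and (5) is Verbitsky's relation
\cite[Prop.~24.1]{GHJ}. Part (6) is due to Wierzba \cite[Th.~1.2]{Wie}, and (7) is
the SYZ theorem \cite[Th.~1.1, 1.2]{EM}, \cite{OAI}.
\end{proof}

\begin{setup}\label{mult}
{\bf Minimal multiplicities.}
Let $v$ be a prime divisor on some modification of $X$. For an $\R$-divisor $F$ and
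a pseudo-effective class $\beta$ on a modification of $X$, pull both back to a
modification containing $v$. We write $v(F)$ for the coefficient of $v$, and
$\nu_v(\beta)$ for the minimal multiplicity along $v$ \cite[\S3]{Bou}.

For big $\beta$, the number $\nu_v(\beta)$ is the infimum of the generic Lelong
numbers along $v$ of the closed positive currents in $\beta$. In general
$\nu_v(\beta)=\lim_{\varepsilon\to0^+}\nu_v(\beta+\varepsilon\gamma)$ for any big
$\gamma$. The function $\nu_v$ is homogeneous, convex and lower semicontinuous, and
it vanishes on nef classes. So every weak Zariski decomposition $\beta=M+[F]$
satisfies
\begin{equation}\label{ineq}
v(F)\ge\nu_v(\beta).
\end{equation}
If equality holds for all $v$, the decomposition is therefore an F-decomposition.
The negative part of a class $\alpha$ on $X$ is $N=\sum_{E\subset X}\nu_E(\alpha)E$.
\end{setup}

\begin{lemma}\label{nu}
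Let $\alpha=P+[N]$ be a pseudo-effective class on $X$.
\begin{itemize}
\item[(1)] $\nu_v(\alpha)=\nu_v(P)+v(N)$ for all $v$.
\item[(2)] Let $\mu:Y\to X$ and $\mu':Y\to X'$ be a common modification of $X$ and
a model $X'$. Write $\mu^*\alpha-\mu'^*\alpha=[E]$ with $E$ exceptional. Then
$\nu_v(\mu^*\alpha)=\nu_v(\mu'^*\alpha)+v(E)$ for all $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Convexity gives ``$\le$''. Let $\omega$ be a K\"ahler class and
$N_\varepsilon\le N$ the negative part of $\alpha+\varepsilon\omega$, so that
$N_\varepsilon\to N$. Every closed positive current in $\alpha+\varepsilon\omega$
dominates $N_\varepsilon$. Hence
$$\nu_v(\alpha+\varepsilon\omega)\ge v(N_\varepsilon)+
\nu_v(\alpha+\varepsilon\omega-[N_\varepsilon]),$$
and ``$\ge$'' follows by lower semicontinuity.

(2) Closed positive $(1,1)$-currents extend uniquely across analytic sets of
codimension two. So those in $\alpha$ on $X$ and on $X'$ correspond bijectively,
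say $T\leftrightarrow T'$. The difference $\mu^*T-\mu'^*T'$ is an exceptional
$\R$-divisor. It equals $E$, because the classes of the exceptional prime divisors
are linearly independent. This proves the formula for big classes, and the general
case follows by passing to the limit.
\end{proof}

\begin{lemma}\label{Sigma}
There are a constant $B$ and a $\Bir(X)$-invariant set $\Sigma=-\Sigma$ of MBM
classes of square $\ge-B$ such that the K\"ahler cone of every model is a connected
component of $C\setminus\bigcup_{z\in\Sigma}z^\perp$.
\end{lemma}

\begin{proof}
If $b_2\ge5$, or if the Picard number is at most one, we take all MBM classes.
Otherwise $b_2=4$, the space $H^{1,1}=\N^1(X)$ is a plane, and $X$ is projective.
We then take those MBM classes $z$ for which the ray $z^\perp\cap C$ lies in
$\Mov$. It suffices to show that they form finitely many $\Gamma$-orbits. By Lemma
\ref{key} (4), this holds if $\Pi$ is covered by finitely many nef cones of models.

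By compactness it is enough to find such a cover near each ray of $\Pi$. Near a big
ray, it is given by \cite[Th.~1.2]{MZ} (an effective class in $\Mov$ is nef on some
model) and the finiteness of models \cite[Th.~E]{BCHM}. Any other ray of $\Pi$ is
spanned by an isotropic line bundle $L$. On a very general small deformation of
$(X,L)$, the class of $L$ spans the N\'eron--Severi space. There are then no MBM
classes, so $L$ is nef, and thus semi-ample by Lemma \ref{key} (7). By
semicontinuity a multiple of $L$ is effective on $X$. So $L$ lies in the nef cone
of a model, and this cone is a neighbourhood of $L$ in the plane cone $\bar C$.
\end{proof}

We fix the set $\Sigma$ just constructed and call the hyperplanes $z^\perp$,
$z\in\Sigma$, {\it walls}. A wall {\it separates} $x$ and $y$ if $q(z,x)q(z,y)<0$.
Note that the nef cone of a model consists of the $x\in\bar C$ such that
$q(z,x)\ge0$ for every $z\in\Sigma$ which is positive on its K\"ahler cone.
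Part (2) below is taken from \cite{MY}.

\begin{lemma}\label{walls}
\begin{itemize}
\item[(1)] A compact subset of $C$ meets only finitely many walls.
\item[(2)] Two classes $x,y\in\bar C\cap\NS(X)$ are separated by only finitely many
walls.
\item[(3)] Let $P\in\BK$ and $\omega\in C$. Then $P$ is nef on some model if and
only if finitely many walls separate $P$ and $\omega$.
\item[(4)] If $P\in\BK$ is critical, then $\NS(X)\cap P^\perp$ spans a negative
definite subspace. In particular, $P$ lies on only finitely many walls.
\end{itemize}
\end{lemma}

\begin{proof}
(1) For $x\in C$, the form $q_x(z)=2q(z,x)^2/q(x)-q(z)$ is positive definite on
$H^{1,1}$ and depends continuously on $x$. If $z\in\Sigma$ is orthogonal to $x$,
then $q_x(z)\le B$.

(2) Let $z\in\Sigma$ with $a=q(z,x)\ge1$ and $b=-q(z,y)\ge1$. The orthogonal
complement of the plane $\langle x,y\rangle$ in $H^{1,1}$ is negative definite, so
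projecting $z$ to this plane gives
$$-B\le q(z)\le-\frac{a^2q(y)+2ab\,q(x,y)+b^2q(x)}{q(x,y)^2-q(x)q(y)}.$$
Hence $a$ and $b$ are bounded, and so is $q_{x+y}(z)$.

(3) Replacing $\omega$ by $\omega'\in C$ changes the set of separating walls only
by walls meeting the segment $[\omega,\omega']$. So by (1) the finiteness does not
depend on $\omega$. If $P$ is nef on a model, no wall separates it from a K\"ahler
class of that model. Conversely, assume finiteness and take $\omega$ K\"ahler on
$X$. For all small $t>0$, the classes $P+t\omega\in C\cap\BK$ lie on no wall, hence
in a single component of the complement of the walls. This component is open and
meets $\BK$. So it is the K\"ahler cone of a model, on which $P$ is nef.

(4) The form $q$ is negative semi-definite on $P^\perp$, with kernel $\R P$. Its
kernel on the span of $\NS(X)\cap P^\perp$ is a rational subspace of $\R P$, hence
zero.
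\end{proof}

\section{Proofs of Theorems \ref{Th1} and \ref{Th2}, and a consequence}

Theorem \ref{Th1} is the equivalence of (1) and (5) below, together with Lemma
\ref{key} (2).

\begin{theorem}\label{ThA}
For a pseudo-effective class $\alpha=P+[N]$ on a compact hyperk\"ahler manifold
$X$, the following are equivalent.
\begin{itemize}
\item[(1)] $\alpha$ is F-decomposable.
\item[(2)] $\alpha$ has a weak Zariski decomposition on some model.
\item[(3)] $P$ is nef on some model.
\item[(4)] Only finitely many walls separate $P$ from a given K\"ahler class.
\item[(5)] Either $P$ is not critical, or there are a model $X'$ and
$g_k\in\Gamma_{X'}$ with $g_kP\to0$.
\end{itemize}
\end{theorem}

\begin{remark}
For an $\R$-divisor, (3) is the hypothesis $(*)$ of \cite[Th.~3.1 (II)]{MZ}. So the
resulting decompositions are also Zariski decompositions in the sense of
Cutkosky--Kawamata--Moriwaki.
\end{remark}

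We need two lemmas. The first adapts the classical argument that a geodesic ray
which does not end at a cusp keeps returning to a compact set; compare \cite{FT}
for K3 surfaces.

\begin{lemma}\label{rec}
Let $P\in\BK$ be critical.
\begin{itemize}
\item[(1)] There are $g_k\in\Gamma$ with $g_kP\to0$. If $P$ is nef on a model $X'$,
they can be chosen in $\Gamma_{X'}$.
\item[(2)] If $g_k\in\Gamma$, $g_kP\to0$ and $H\in C\cap\NS(X)$, then the ray of
$g_k^{-1}H$ tends to that of $P$. In particular $P\in\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $H$ be ample on a model $X'$, and put $\omega_t=tP+t^{-1}H$ for $t\ge1$.
Then $q(P,\omega_t)\to0$ as $t\to\infty$, and $c_1\le q(\omega_t)\le c_2$ with
constants $c_i>0$. As $\omega_t$ is interior to $\Mov$, there is $g_t\in\Gamma$
with $x_t:=g_t\omega_t\in\Pi$.

Suppose that $\|x_t\|\to\infty$. Write $x_t=\sum a_iu_i$ with $a_i\ge0$, where the
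$u_i$ are the primitive integral generators of $\Pi$, and choose $i$ with $a_i$
maximal. Then $q(x_t,u_i)\le c_2/a_i\to0$. Since $q(x_t,u_i)^2\ge c_1q(u_i)$, the
class $u_i$ is isotropic for large $t$. Hence the open sets
$$I_e=\{t\mid q(\omega_t,e)<\sqrt{c_1/2}\},$$
where $e$ runs over the primitive isotropic classes in $\bar C\cap\NS(X)$, cover a
half-line. They are pairwise disjoint. Indeed, for $e\ne e'$ we have $q(e,e')\ge1$,
and projection to $\langle e,e'\rangle$ gives
$c_1\le2q(\omega_t,e)q(\omega_t,e')$. So one $I_e$ contains a half-line. Then
$q(P,e)=0$ and $P$ is proportional to $e$, a contradiction.

Therefore $x_t$ converges along some sequence $t_k\to\infty$, and the limit lies in
$C$. Since $g_{t_k}P\in\bar C$ and $q(g_{t_k}P,x_{t_k})\to0$, we get
$g_{t_k}P\to0$.

If $P$ is nef on $X'$, every $\omega_t$ is ample on $X'$. A wall separating two
points of $\Pi$ separates two of the $u_i$. So, by Lemma \ref{walls} (2), $\Pi$
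meets only finitely many ample cones of models. Passing to a subsequence, we have
$g_{t_k}=gh_k$ with $g$ fixed and $h_k\in\Gamma_{X'}$. Then $h_kP\to0$.

(2) We have $q(P,g_k^{-1}H)\to0$, and $\|g_k^{-1}H\|$ is bounded below. So every
limit of $g_k^{-1}H/\|g_k^{-1}H\|$ is a nonzero class of $\bar C$ orthogonal to
$P$, and thus a multiple of $P$.
\end{proof}

\begin{lemma}\label{reg}
Let $X$ be projective, $G\subseteq\Gamma$ a subgroup, and $S$ a $G$-invariant set
of at least two rays in $\Mov$. If no wall separates two rays of $S$, then a
subgroup of finite index in $G$ lies in $\Gamma_{X'}$ for some model $X'$.
\end{lemma}

\begin{proof}
Choose a basis $\xi_1,\dots,\xi_r$ of the span of $S$ on rays of $S$. The class
$\gamma=\sum\xi_i$ lies in $C\cap\BK$. It is nef on a model $X'$, by Lemma
\ref{walls} (3) with $\omega=\gamma$. Let $z\in\Sigma$ be positive on the K\"ahler
cone of $X'$. If $z$ were negative on a ray of $S$, the numbers $q(z,\xi_i)$ would
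be $\le0$ and not all zero, which contradicts $q(z,\gamma)\ge0$. So $S$ lies in the
nef cone of $X'$. All $G$-translates of this cone therefore contain $\gamma$, and
by Lemma \ref{walls} (1) there are only finitely many of them.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThA}}
\end{setup}

The equivalence $(3)\Leftrightarrow(4)$ is Lemma \ref{walls} (3), and
$(1)\Rightarrow(2)$ is clear.

For $(3)\Rightarrow(1)$, let $P$ be nef on a model $X_1$, and let $N_1$ be the
strict transform of $N$. By Lemma \ref{nu} (2), $N_1$ is the negative part of
$\alpha$ on $X_1$. By Lemma \ref{nu} (1) and \ref{mult}, $\alpha=P+[N_1]$ is an
F-decomposition on $X_1$. Take a common modification $\mu:X_2\to X$,
$\mu_1:X_2\to X_1$, and write $\mu^*P-\mu_1^*P=[E]$ with $E$ exceptional. Then
$$\mu^*\alpha=\mu_1^*P+[\mu^*N+E],$$
and Lemma \ref{nu} gives $v(\mu^*N+E)=\nu_v(\mu^*\alpha)\ge0$ for all $v$. So this
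is an F-decomposition too.

Next we show that (3) holds whenever $P$ is not critical. By Lemma \ref{walls} (3),
we need one $\omega\in C$ that is separated from $P$ by finitely many walls. There
are four cases.
\begin{itemize}
\item If $q(P)>0$, take $\omega=P$.
\item If $P\notin\N^1(X)$, there is $\tau\in H^{1,1}$ orthogonal to $\N^1(X)$ with
$q(P,\tau)>0$, since $q$ is non-degenerate. Then $\omega=P+\varepsilon\tau$ lies in
$C$ for small $\varepsilon>0$, and $q(z,\omega)=q(z,P)$ for all $z\in\Sigma$.
\item If $P\in\N^1(X)$ and $X$ is not projective, then $q$ is negative
semi-definite on $\N^1(X)$. Since $q(P)\ge0$, the class $P$ lies on every wall, and
any $\omega$ will do.
\item If $X$ is projective and $P$ is a multiple of a rational class, take an
integral ample class $\omega$ and use Lemma \ref{walls} (2).
\end{itemize}
So all five conditions hold for non-critical $P$.

Now let $P$ be critical. Lemma \ref{rec} (1) gives $(3)\Rightarrow(5)$. Lemma
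\ref{rec} (2), with $H$ ample on $X'$, gives $(5)\Rightarrow(3)$. For
$(2)\Rightarrow(3)$, we may assume that the weak decomposition $\alpha=M+[F]$ lives
on $X$. By \eqref{ineq}, $F':=F-N$ is effective, and $P=M+[F']$. The class $P$
pairs non-negatively with $M$ and with each component of $F'$. Since $q(P)=0$, all
these pairings vanish. Hence $M=cP$ for some $c$, and the isotropic class
$(1-c)P=[F']$ is zero by Lemma \ref{walls} (4). Thus $P=M$ is nef. \qed

\begin{setup}\label{pf2}
{\bf Proof of Theorem \ref{Th2}}
\end{setup}

We prove that (1)--(4) are also equivalent to
\begin{itemize}
\item[(5)] no wall separates two rays of $\Lambda$.
\end{itemize}

First let $g\in\Gamma$ be hyperbolic, and suppose that a wall separates its
eigenclasses, say $q(z,P_-)>0>q(z,P_+)$. Then
$q(g^kz,P_\pm)=\lambda^{\mp k}q(z,P_\pm)$. So infinitely many of the walls
$(g^kz)^\perp$ separate $P_+$ from $P_++P_-\in C$, and the same holds for $P_-$. By
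Lemma \ref{walls} (3) and Theorem \ref{ThA}, neither $P_+$ nor $P_-$ is
F-decomposable.

The implication $(1)\Rightarrow(2)$ is trivial. Under (2), we have just seen that
no wall separates the eigenclasses of a hyperbolic $g$. Lemma \ref{reg}, applied to
the group generated by $g$, gives (3). Under (3), the two eigenclasses of a
hyperbolic element are nef on a common model, by \ref{conv} (a). Separation is an
open condition, so (5) follows from \ref{conv} (b). If (5) holds and $\Gamma$ has a
hyperbolic element, then Lemma \ref{reg} with $G=\Gamma$ and $S=\Lambda$ gives (4).

Assume (4), and let $P\in\BK$ be critical. By Lemma \ref{rec}, $P\in\Lambda$ and
$g_kP\to0$ for some $g_k\in\Gamma$. If $\Gamma$ had no hyperbolic element, then
$\Lambda$ would be the single ray of $P$ by \ref{conv} (b), and $\Gamma$ would fix
$P$. This is impossible, so some $\Gamma_{X'}$ has finite index. Infinitely many
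$g_k$ lie in one coset $g\Gamma_{X'}$, and hence $P$ satisfies Theorem \ref{ThA}
(5). This proves (1).

Finally, suppose that the conditions fail. By \ref{conv} (b), some hyperbolic
element has separated eigenclasses, and neither of them is F-decomposable. The
union of their $\Gamma$-orbits is dense in $\Lambda$, by \ref{conv} (c). The
F-decomposable rays of $\Lambda$ are those lying in one of the countably many nef
cones of models. Their complement is thus a dense $G_\delta$. \qed

\begin{corollary}\label{weak}
A pseudo-effective class $\alpha=P+[N]$ has a weak Zariski decomposition on some
modification of $X$ if and only if it has a Zariski F-decomposition on some
modification. If $P$ is critical, every weak decomposition is an F-decomposition.
\end{corollary}

\begin{proof}
By Theorem \ref{Th1} it suffices to prove the second assertion. Let $\mu:Y\to X$ be
a modification and $\mu^*\alpha=M+[F]$ a weak decomposition. By \eqref{ineq} and
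Lemma \ref{nu} (1), we may subtract $\mu^*N$ and assume $\alpha=P$. We show that
$v(F)\le\nu_v(P)$ for every $v$.

Let $g\in\Bir(X)$. After blowing up $Y$, which is projective, we may assume that
$\mu'=g^{-1}\circ\mu$ is a morphism. Write $\mu'^*g^*P=M+[F']$ with $F'-F$
exceptional. The negativity lemma gives $F'\ge0$, and Lemma \ref{nu} (2) gives
$v(F)-\nu_v(P)\le v(F')$.

Take an ample divisor $A$ on $Y$ and an effective $G\equiv M+\varepsilon A$, and put
$D=\mu'_*(F'+G)$. Then
$$\mu'^*D=F'+G+\varepsilon(\mu'^*\mu'_*A-A)\ge F'.$$
Let $H$ be very ample on $X$. The multiplicities of $D$ are at most
$d=D\cdot H^{2n-1}$, so $(X,D/d)$ is log canonical. The log discrepancy of $v$ with
respect to $\mu'$ is $a=1+\operatorname{ord}_v(\sigma^n)$, which does not depend on
$g$. Thus $v(F')\le ad$. Letting $\varepsilon\to0$, we obtain
$$v(F)-\nu_v(P)\le a\,(g^*P\cdot H^{2n-1}).$$
By Lemma \ref{rec}, the right side can be made arbitrarily small.
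\end{proof}

\section{Dense non-nef loci on projective hyperk\"ahler manifolds}

In this section we prove Theorems \ref{Th3} and \ref{Th4}.

\begin{setup}\label{nn}
{\bf The non-nef locus.}
Let $X$ be projective and $D\in\N^1(X)$ pseudo-effective. The {\it non-nef locus}
$\Bm(D)$ is the set of $x\in X$ with $\nu_v(D)>0$, where $v$ is the exceptional
divisor of the blowup of $x$. It coincides with the diminished base locus
\cite{ELMNP}, so it contains every curve on which $D$ is negative. By \ref{mult}
and Lemma \ref{nu} (2), it has the following properties.
\begin{itemize}
\item[(a)] For fixed $x$, the condition $x\in\Bm(D)$ is open in $D$.
\item[(b)] The non-nef loci of $D$ on two models agree on the open set where the
models are isomorphic.
\item[(c)] If $D$ has a weak Zariski decomposition on a modification, then $\Bm(D)$
is not Zariski dense.
\end{itemize}
\end{setup}

The next lemma will show that certain exceptional loci lie in no proper invariant
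subvariety.

\begin{lemma}\label{zeta}
Let $Z$ be an irreducible subvariety of codimension $p\le n$ in a projective $X$.
There is a continuous function $\zeta_Z$, homogeneous of degree $p$, on the cone of
nonzero isotropic classes $y\in H^2(X,\C)$, such that
\begin{equation}\label{eqz}
\int_Zy^nx^{n-p}=\zeta_Z(y)\,q(x,y)^{n-p}\qquad\text{for all }x\in H^2(X,\C).
\end{equation}
It is invariant under the automorphisms of $X$ that preserve $Z$. For a nonzero
isotropic nef class $\xi\in\N^1(X)$, we have:
\begin{itemize}
\item[(1)] If $Z$ is as in Lemma \ref{key} (6) and $\xi$ is $\phi$-ample, then
$\zeta_Z(\xi)>0$.
\item[(2)] If $\zeta_Z(\xi)>0$, then $\zeta_V(\xi)>0$ for every irreducible
subvariety $V\supseteq Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating the relation $y^{n+1}=0$ along the isotropic cone gives
\begin{equation}\label{eqv}
y^nx=0\quad\text{whenever } q(y)=q(x,y)=0.
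\end{equation}
So the left side of \eqref{eqz} depends on $x$ only through $q(x,y)$. Thus
\eqref{eqz} defines $\zeta_Z$, and its continuity, homogeneity and invariance
follow.

(1) Apply \eqref{eqz} to $y=\xi+s\sigma$ and $x=\bar\sigma$. For reasons of type,
the left side equals $\binom np s^{n-p}\int_Z\xi^p(\sigma\bar\sigma)^{n-p}$.
Dividing by $s^{n-p}$ and letting $s\to0$, we get
$$\zeta_Z(\xi)\,q(\sigma,\bar\sigma)^{n-p}=
\binom np\int_Z\xi^p(\sigma\bar\sigma)^{n-p}.$$
Choose an ample class $A$ on $\phi(X)$ such that $\xi+\phi^*A$ is ample. On $Z$, the
form $(\sigma\bar\sigma)^{n-p}$ is generically the pullback of a volume form on
$\phi(Z)$. Hence the integral does not change when $\xi$ is replaced by
$\xi+\phi^*A$, and it is then positive.

(2) Let $H$ be ample. By \eqref{eqz}, the condition $\zeta_V(\xi)>0$ means that
$\xi^n\cdot H^{\dim V-n}\cdot V>0$. If $V\ne Z$, choose a divisor in some $|mH|$
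that contains $Z$ but not $V$. Let $V'\supseteq Z$ be a component of its
intersection with $V$. Since $\xi$ is nef,
$$m\,\xi^n\cdot H^{\dim V-n}\cdot V\ge\xi^n\cdot H^{\dim V'-n}\cdot V',$$
and we conclude by induction on $\dim V$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{Th3}}
\end{setup}

An infinite subgroup of ${\rm GL}(\NS(X))$ has an element of infinite order. So by
hypothesis there is $g\in\Bir(X)$ which is either parabolic, or hyperbolic and an
automorphism of some model. Let $\xi=P_+$ be the class attached to $g^*$ in
\ref{conv} (a). Each isotropic ray fixed by $g^*$ is nef on a model; in the
parabolic case this follows from Theorem \ref{ThA}, as $\xi$ is rational.

By Theorem \ref{Th2} there is $\xi'\in\Lambda$ which is nef on no model. Its ray is
not fixed by $g^*$. Therefore $\Lambda$ is infinite, and
\begin{equation}\label{lim}
\|(g^k)^*\xi'\|\to\infty,\qquad \R_{>0}(g^k)^*\xi'\to\R_{>0}\xi
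\qquad(k\to\infty).
\end{equation}
By \ref{nn} (b), we are free to replace $X$ by a model.

\medskip
{\it Step 1: a contraction on which $\xi$ is ample.}
Put $\gamma_t=\xi+t\xi'$, which lies in $C\cap\Mov$ for $t>0$. By Lemma \ref{walls}
(3), finitely many walls separate $\xi$ and $\gamma_1$. So there is $t_1>0$ such
that a wall containing some $\gamma_t$ with $0<t\le t_1$ contains all the
$\gamma_t$. Replace $X$ by a model on which $\gamma_{t_1}$ is nef. By the choice of
$t_1$, the class $\xi$ is then nef as well.

For large $t$, the class $\gamma_t$ is big and not nef. Represent a small multiple
of it by a klt boundary. The cone and contraction theorems give an extremal ray $R$
with $\gamma_t\cdot R<0$, and a birational contraction $\phi$ of $R$. Since $\xi$
and $\gamma_{t_1}$ are nef, we have $\xi'\cdot R<0<\xi\cdot R$. Let $Z$ be a
component of the exceptional locus of $\phi$. By \ref{nn} and Lemma \ref{zeta} (1),
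$$Z\subseteq\Bm(\xi'),\qquad\zeta_Z(\xi)>0.$$

\medskip
{\it Step 2: the union of the sets $\Bm((g^k)^*\xi')$, $k\in\Z$, is Zariski dense.}
In proving this we may replace $g$ by an iterate.

{\it Case A: only finitely many walls contain $\xi$.}
If the nef cones of two models contain $\xi$, then any wall separating their
K\"ahler cones contains $\xi$. So only finitely many nef cones contain $\xi$, and
$g$ permutes them. We may therefore assume that $g\in\Aut(X)$. Then
$g^{-k}(Z)\subseteq\Bm((g^k)^*\xi')$.

Let $V\supseteq Z$ be an irreducible component of the Zariski closure of
$\bigcup_{k\in\Z}g^k(Z)$. Some iterate of $g$ preserves $V$, and hence $\zeta_V$. If
$V\ne X$, then $\zeta_V$ is homogeneous of positive degree, and \eqref{lim} forces
$\zeta_V(\xi)=0$. This contradicts Lemma \ref{zeta} (2). So $V=X$.

{\it Case B: infinitely many walls contain $\xi$.}
The class $P_+$ of a hyperbolic element is critical, because its backward orbit
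tends to $0$. So Lemma \ref{walls} (4) shows that $g$ is parabolic. By Lemma
\ref{key} (7), $\xi$ defines a Lagrangian fibration $f:X\to W$. Since
$\zeta_Z(\xi)>0$, we have $f(Z)=W$.

The map $g$ induces an automorphism of $W$ that preserves an ample line bundle. We
use a theorem of Lo Bianco \cite{LB}: if a birational self-map of a projective
manifold of non-negative Kodaira dimension preserves a fibration, and acts on the
base by an automorphism preserving a big line bundle, then it has finite order on
the base. Applying this to an equivariant resolution of $W$, we may assume that
$f\circ g=f$.

The generic fibre $X_\eta$ is a torsor under an abelian variety $A$ over $\C(W)$, so
$g$ acts on it biregularly. It has Picard number one, as in \cite{Og}. Indeed, by
\eqref{eqv} and the Hodge index theorem, a divisor class orthogonal to $\xi$ is
numerically trivial on a smooth fibre. In particular $g$ preserves a polarization
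of $X_\eta$, and we may assume that it is the translation by a point of $A$ of
infinite order.

Let $A'\ne0$ be the identity component of the Zariski closure of the group
generated by this point. If $A'\ne A$, the morphism $X_\eta\to X_\eta/A'$
contradicts the Picard number being one. So $A'=A$, and the translates
$g^{-k}(Z_\eta)$ are Zariski dense in $X_\eta$. Each $g^k$ is an isomorphism near
$X_\eta$. Hence, by \ref{nn} (b), a dense open subset of $g^{-k}(Z)$ lies in
$\Bm((g^k)^*\xi')$. This completes Step 2.

\medskip
{\it Step 3: a Baire argument.}
Let $H$ be an ample line bundle. For $D\in\Lambda$ and $m\ge1$, let
$J_m(D)\subseteq H^0(X,mH)$ be the space of sections vanishing on $\Bm(D)$. It is
already defined by vanishing at finitely many points of $\Bm(D)$. So \ref{nn} (a)
gives $J_m(D')\subseteq J_m(D)$ for all $D'$ near $D$. In particular,
$\Lambda_m=\{D\in\Lambda\mid J_m(D)\ne0\}$ is closed.

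Suppose that $\Lambda_m$ has interior points, and choose one where $\dim J_m$ is
minimal. Then $J_m$ is constant and nonzero on a nonempty open set
$O\subseteq\Lambda$. So a single divisor contains $\Bm(D)$ for all $D\in O$. By
\ref{conv} (c) and compactness, finitely many $\Gamma$-translates of $O$ cover
$\Lambda$. By \ref{nn} (b), one proper Zariski closed subset then contains $\Bm(D)$
for all $D\in\Lambda$. This contradicts Step 2.

Hence $\Lambda\setminus\bigcup_m\Lambda_m$ is a dense $G_\delta$. Its members have
Zariski dense non-nef locus, and the last assertion follows from \ref{nn} (c). \qed

\begin{setup}
{\bf Proof of Theorem \ref{Th4}}
\end{setup}

Suppose first that all bimeromorphic maps between members are isomorphisms. Then
$\BK$ is the nef cone of each member, and $\alpha=P+[N]$ is an F-decomposition by
Lemma \ref{nu} (1). So (1) holds and (2) does not.

Otherwise, some member $X_0$ has a model with a different K\"ahler cone. Let
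$z^\perp$ be a wall separating the two cones. No nonzero multiple of $z$ is
effective on $X_0$, by Lemma \ref{key} (1). Put $L=H^2(X_0,\Z)$, and let $-B$ be a
lower bound for the squares of all MBM classes in the deformation class.

\medskip
{\it Step 1: a lattice of rank three.}
By Meyer's theorem $L$ has nonzero isotropic vectors, so these are Zariski dense in
the isotropic cone. We can thus choose isotropic $e_0,f\in L$ and a vector $u\in L$
orthogonal to both, such that $e_0,f,u,z$ are linearly independent and $q(e_0,f)$,
$q(f,z)$, $q(u)$ are nonzero. Scale $u$ so that $c=q(u)/(2q(e_0,f))$ is an integer.
The vectors
$$e_k=e_0+ku-ck^2f$$
are isotropic, and $|q(e_k,z)|\to\infty$.

Let $d$ be the index of $\langle e_0,f,u,z\rangle$ in its saturation. Suppose that
$x=az+be_k$ lies in $L$ and $-B\le q(x)<0$. Then $a,b\in\frac1d\Z$, and
$$q(x)=a\,\bigl(aq(z)+2b\,q(e_k,z)\bigr).$$
Both factors are nonzero elements of $\frac1d\Z$, so both have absolute value at
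most $dB$. For large $k$ this forces $b=0$. Fix such a $k$, and put $e=e_k$ and
$U=\Q e+\Q z$. The plane $U$ is hyperbolic. Let $e'\in L$ span its other isotropic
line, with $q(e,e')>0$. Since $q(z)<0$, the hyperplane $z^\perp$ separates $e$
and $e'$.

The orthogonal projection of $L$ to $U^\perp$ is a lattice of signature
$(2,b_2-4)$. As it is indefinite, it has a primitive vector $w$ with $q(w)<-B$. The
lattice $S=L\cap(U+\Q w)$ has signature $(1,2)$. We claim:
\begin{equation}\label{only}
x\in S,\quad -B\le q(x)<0,\quad q(x,e)q(x,e')\le0
\quad\Longrightarrow\quad x\in\Q z.
\end{equation}
Indeed, $x=x_U+mw$ with $x_U\in U$ and $m\in\Z$, and
$q(x_U)=2q(x,e)q(x,e')/q(e,e')\le0$. So $m=0$, and then $x\in\Q z$ by the choice
of $k$.

\medskip
{\it Step 2: the manifold.}
Let $\mathfrak M$ be the connected component of the moduli space of marked
manifolds that contains $X_0$. Its period map is surjective, and manifolds with the
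same period are bimeromorphic \cite[Th.~2.2]{Mar}. Since $S^\perp$ has signature
$(2,b_2-5)$, there is $X\in\mathfrak M$ with $\NS(X)=S$. It is projective, and $z$
is an MBM class on it. After a change of sign, $e,e'\in\bar C$.

By \eqref{only}, $z^\perp$ is the only wall that meets the closed segment $[e,e']$.
By Lemma \ref{key} (3), we may change $X$ within $\mathfrak M$, keeping its period,
so that $e+te'$ is ample for small $t>0$.

We claim that $e'\in\Mov$. If not, some prime divisor $E$ has
$q(E,e')<0\le q(E,e)$. Then $q(E)<0$, so $E^\perp$ is a wall, and $E$ is
proportional to $z$. To exclude this, let $\Omega_z$ be the space of periods
orthogonal to $z$. It is connected, because $z^\perp$ has signature $(3,b_2-4)$.

For $Y\in\mathfrak M$ with period in $\Omega_z$, restrict the Kuranishi family of
$Y$ to a small ball in $\Omega_z$. Its very general fibre has N\'eron--Severi group
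$\Z z$. By semicontinuity, either some nonzero multiple of $z$ is effective on all
fibres, or the very general fibre contains no divisor. Whether a fibre contains a
divisor depends only on its period. By connectedness, the same alternative
therefore holds for all $Y$. For $X_0$ it is the second. For $X$ it is the first,
since a prime divisor of negative square deforms wherever its class stays of type
$(1,1)$ \cite[Prop.~5.2]{Mar2}. This contradiction proves the claim.

\medskip
{\it Step 3: two parabolic elements.}
An Eichler transvection along $e$ and a multiple of $w$ is a unipotent isometry of
$S$ of infinite order which fixes $e$. The Hodge monodromy operators induce a
subgroup of finite index in ${\rm O}(S)$ \cite[Lemma 6.23]{Mar}. So some power of
the transvection comes from such an operator $g$.

The class $e$ lies on no wall. Hence the K\"ahler cone of $X$ is the only component
of the complement of the walls whose closure contains $e$, and $g$ preserves it. By
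the Torelli theorem \cite[Th.~1.3]{Mar}, $g$ is induced by a parabolic automorphism
of $X$. The class $e'$ is nef on a model by Theorem \ref{ThA}, and the same argument
gives a parabolic automorphism of that model fixing $e'$.

Thus $e,e'\in\Lambda$, and they are separated by $z^\perp$. By \ref{pf2}, the
conditions of Theorem \ref{Th2} fail for $X$. Now (2) follows from Theorem
\ref{Th3}; with $\xi=e$, only Case A of its proof is needed. \qed

\begin{thebibliography}{99}

\bibitem{AV1}
E.~Amerik and M.~Verbitsky, Rational curves on hyperk\"ahler manifolds,
Int. Math. Res. Not. (2015), no.~23, 13009--13045.

\bibitem{AV3}
E.~Amerik and M.~Verbitsky, Hyperbolic geometry of the ample cone of a
hyperk\"ahler manifold, Res. Math. Sci. \textbf{3} (2016); arXiv:1511.02403.

\bibitem{AV2}
E.~Amerik and M.~Verbitsky, Collections of parabolic orbits in homogeneous spaces,
homogeneous dynamics and hyperk\"ahler geometry,
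Int. Math. Res. Not. (2020), no.~1, 25--38.

\bibitem{BCHM}
C.~Birkar, P.~Cascini, C.~D.~Hacon and J.~McKernan, Existence of minimal models for
varieties of log general type, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem{Bou}
S.~Boucksom, Divisorial Zariski decompositions on compact complex manifolds,
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 45--76.

\bibitem{DSU}
T.~Das, D.~Simmons and M.~Urba\'nski, Geometry and dynamics in Gromov hyperbolic
metric spaces, Math. Surveys Monogr. \textbf{218}, Amer. Math. Soc., 2017.

\bibitem{Deb}
O.~Debarre, Un contre-exemple au th\'eor\`eme de Torelli pour les vari\'et\'es
symplectiques irr\'eductibles, C. R. Acad. Sci. Paris \textbf{299} (1984), 681--684.

\bibitem{DR}
F.~A.~Denisi and \'A.~D.~R\'ios Ortiz, Asymptotic base loci on hyper-K\"ahler
manifolds, arXiv:2304.01773.

\bibitem{ELMNP}
L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye and M.~Popa, Asymptotic
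invariants of base loci, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem{EM}
P.~Engel and M.~Mauri, Hyperk\"ahler SYZ conjecture, arXiv:2610.12277.

\bibitem{FT}
S.~Filip and V.~Tosatti, Canonical currents and heights for K3 surfaces,
arXiv:2103.02095.

\bibitem{Fuj}
T.~Fujita, Zariski decomposition and canonical rings of elliptic threefolds,
J. Math. Soc. Japan \textbf{38} (1986), 19--37.

\bibitem{GHJ}
M.~Gross, D.~Huybrechts and D.~Joyce, Calabi-Yau manifolds and related geometries,
Universitext, Springer, 2003.

\bibitem{HX}
C.~Hacon and L.~Xie, On the K\"ahler MMP and the transcendental base-point-free
theorem, arXiv:2607.24986.

\bibitem{HT}
B.~Hassett and Y.~Tschinkel, Flops on holomorphic symplectic fourfolds and
determinantal cubic hypersurfaces, J. Inst. Math. Jussieu \textbf{9} (2010),
125--153.

\bibitem{LMP}
C.~Lehn, G.~Mongardi and G.~Pacienza, The Morrison--Kawamata cone conjecture for
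singular symplectic varieties, arXiv:2207.14754.

\bibitem{LP}
C.~Lehn and G.~Pacienza, Deformations of singular symplectic varieties and
termination of the log minimal model program, Algebr. Geom. \textbf{3} (2016),
392--406.

\bibitem{Les}
J.~Lesieutre, The diminished base locus is not always closed,
Compos. Math. \textbf{150} (2014), 1729--1741.

\bibitem{LB}
F.~Lo Bianco, An application of $p$-adic integration to the dynamics of a birational
transformation preserving a fibration, arXiv preprint, 2017.

\bibitem{Mar}
E.~Markman, A survey of Torelli and monodromy results for holomorphic-symplectic
varieties, in: Complex and differential geometry, Springer Proc. Math. \textbf{8},
2011, 257--322.

\bibitem{Mar2}
E.~Markman, Prime exceptional divisors on holomorphic symplectic varieties and
monodromy reflections, Kyoto J. Math. \textbf{53} (2013), 345--403.

\bibitem{MY}
E.~Markman and K.~Yoshioka, A proof of the Kawamata-Morrison cone conjecture for
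holomorphic symplectic varieties of $K3^{[n]}$ or generalized Kummer deformation
type, Int. Math. Res. Not. (2015), no.~24, 13563--13574.

\bibitem{MZ}
D.~Matsushita and D.-Q.~Zhang, Zariski F-decomposition and Lagrangian fibration on
hyperk\"ahler manifolds, Math. Res. Lett. \textbf{20} (2013), 951--959;
arXiv:0907.5311.

\bibitem{ZDA}
N.~Nakayama, Zariski-decomposition and abundance, MSJ Memoirs \textbf{14},
Math. Soc. Japan, 2004.

\bibitem{Og}
K.~Oguiso, Picard number of the generic fiber of an abelian fibered hyperk\"ahler
manifold, Math. Ann. \textbf{344} (2009), 929--937.

\bibitem{OAI}
OpenAI, The strong hyperk\"ahler SYZ conjecture, preprint, 2026,
github.com/openai/math.

\bibitem{Wie}
J.~Wierzba, Contractions of symplectic varieties,
J. Algebraic Geom. \textbf{12} (2003), 507--534.

\end{thebibliography}
\end{document}
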